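\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propR}{Proposition \ref{prop:three}}

\begin{document}

\title[]{Restriction of characters of finite general linear groups to Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$ not dividing $q$, we determine the irreducible constituents of the permutation character of $\GL_n(q)$ on the cosets of a Sylow $p$-subgroup. For $p\geq5$ we determine all the irreducible constituents of the restriction of each irreducible character to that subgroup.
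\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$. The multiplicities $[\chi_P,\phi]$, for $\chi\in\Irr(G)$ and $\phi\in\Irr(P)$, are known as Sylow branching coefficients. The first thing to ask is when $[\chi_P,1_P]$ is non-zero, that is, which characters occur in the permutation character $(1_P)^G$. For symmetric groups and odd $p$ this was answered by Giannelli and Law \cite{GL1}, who went on to study the other linear characters of $P$ in \cite{GL2}. For recent work on the prime $2$ see \cite{V}.

For $G=\GL_n(q)$ and $p$ dividing $q$ the answer is classical: the constituents of $(1_P)^G$ are the principal series characters. In the other characteristics, the closest results known to us describe the eigenvalues of a single $p$-element \cite{Z,TZ}, or classify the characters of degree $|P|$ that vanish on all $p$-singular elements \cite{MZ}. They leave the following open when $P$ is not cyclic.

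\begin{prob}
Let $p$ be a prime not dividing $q$ and let $P$ be a Sylow $p$-subgroup of $G=\GL_n(q)$. Determine the irreducible constituents of $(1_P)^G$ and, more generally, the pairs $(\chi,\phi)$ with $[\chi_P,\phi]\neq0$.
\end{prob}

Write $Z$ for the centre of $G$, let $Z_p=Z\cap P$, and let $d$ be the multiplicative order of $q$ modulo $p$. We call $\chi$ and $\phi$ \emph{compatible} if they lie over the same character of $Z_p$. This is necessary for $[\chi_P,\phi]\neq0$. Linear characters $\chi$ present no difficulty. The \emph{Weil characters} are the non-linear irreducible constituents of the permutation character on $\F_q^n$, together with their products with linear characters.

Our first result solves the first part of the problem for all odd primes.

\begin{thmA}
Let $p$ be an odd prime not dividing $q$, and let $\chi\in\Irr(\GL_n(q))$ be non-linear with $Z_p\leq\ker\chi$. Then $[\chi_P,1_P]=0$ if and only if $n=d$ and one of the following holds.
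\begin{itemize}
\item[(i)] $|P|=(q^n-1)/(q-1)$ and $\chi$ is a Weil character of degree $|P|-1$.
\item[(ii)] $n=2$, $|P|=(q+1)/2$, $\chi(1)=q-1$, and $\chi$ is reducible on $\SL_2(q)$.
\item[(iii)] $(n,q,p)=(3,2,7)$ and $\chi(1)=3$.
\end{itemize}
\end{thmA}

Our second result solves the whole problem for all $p\geq5$, and for $p=3$ over all but two fields.

\begin{thmB}
Let $p$ be an odd prime not dividing $q$, with $(p,q)\neq(3,2),(3,4)$, and let $\chi\in\Irr(\GL_n(q))$ be non-linear. Then every $\phi\in\Irr(P)$ compatible with $\chi$ is a constituent of $\chi_P$, except possibly when
\begin{itemize}
\item[(i)] $\chi$ is one of the characters listed in Theorem A; or
\item[(ii)] $n=d=2$, $|P|=q+1$ and $\chi(1)=q-1$; or
\item[(iii)] $q^d=p+1$, $n\geq pd$ and $\chi$ is a Weil character.
\end{itemize}
In these cases the constituents of $\chi_P$ are given by Propositions \ref{prop:cyclic} and \ref{prop:weil}.
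\end{thmB}

\begin{corC}
Let $S=\PSL_n(q)$ be simple, let $p$ be an odd prime not dividing $q$, and let $R$ be a Sylow $p$-subgroup of $S$. The only irreducible characters of $S$ missing from $(1_R)^S$ are the Weil character of degree $|R|-1$ when $n=d$ and $|R|=(q^n-1)/(q-1)$, and the two characters of degree $3$ when $(n,q,p)=(3,2,7)$.
\end{corC}

We do not treat $p=2$, and for $p=3$ with $q\in\{2,4\}$ we decide the case of an arbitrary $\phi$ only for Weil characters and small $n$.

When $q^d\neq p+1$ and $n>d$, both theorems follow from a statement about a maximal torus (Section \ref{sec:generic}). When $q^d=p+1$ this torus is itself a $p$-group, and we use instead the action of a symmetric group on its eigenspaces (Sections \ref{sec:mersenne} and \ref{sec:three}).

\section{Background}

Throughout, $G=\GL_n(q)$ and $p$ is an odd prime not dividing $q$. We put $w=\lfloor n/d\rfloor$ and assume that $w\geq1$, since otherwise $P=1$. Given $\chi\in\Irr(G)$, we write $V$ for a module affording it and $\omega$ for the character of $Z$ under it. The character of a symmetric group labelled by a partition $\lambda$ is $\chi^\lambda$; for the standard facts about these we refer to \cite{JK}.

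\subsection{Sylow subgroups}
Let $\F=\F_{q^d}$ and write $A=\F^\times=C\times D$, where $C$ is the Sylow $p$-subgroup of $A$. We identify $\F_q^n$ with $\F^w\oplus\F_q^{\,n-wd}$. The group $T=A^w$ acts diagonally on $\F^w$, and $\fS_w$ permutes the $w$ summands. If $P_w$ is a Sylow $p$-subgroup of $\fS_w$, then by \cite{W} we may take
$$P=C^w\rtimes P_w .$$
Note that $Z_p=1$ unless $d=1$. For $\eta=(\eta_1,\dots,\eta_w)\in\Irr(T)$ we let $V_\eta$ be the $\eta$-eigenspace of $T$ on $V$.

We have $D=1$ if and only if $q^d=p+1$. Indeed, suppose that $q^d=p^a+1$. Then $q^d$ is a power of $2$ and is at least $4$. So $a$ is odd, and the odd number $(p^a+1)/(p+1)$ equals $1$. In this situation $p$ is a Mersenne prime, and either $q=2$ or $d=1$.

We will need two results on permutation groups.

\begin{thm}[Gluck \cite{Gl}]\label{thm:gluck}
If a group of odd order acts faithfully on a finite set, then some subset has trivial setwise stabilizer.
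\end{thm}

\begin{thm}[Giannelli and Law {\cite[Theorem A]{GL1}}]\label{thm:GL}
Let $p=3$. Every irreducible character of $\fS_8$ contains $1_{P_8}$ on restriction. If $w=3^k\geq9$, then $\chi^\lambda$ contains $1_{P_w}$ on restriction unless $\lambda\in\{(w-1,1),(2,1^{w-2})\}$, or $w=9$ and $\lambda\in\{(5,4),(4,3,2),(3^2,2,1),(2^4,1)\}$.
\end{thm}

\subsection{Characters of $\GL_n(q)$}
Let $n\geq2$. The permutation character of $G$ on $\F_q^n$ is
$$\tau=2\cdot1_G+\sum_{\beta\in\Irr(Z)}\tau_\beta ,$$
where $\tau_\beta$ is irreducible and lies over $\beta$. Its degree is $(q^n-1)/(q-1)$ if $\beta\neq1$, and one less if $\beta=1$. The Weil characters are the products $\mu\tau_\beta$, where $\mu$ is a linear character of $G$ trivial on $\SL_n(q)$.

Suppose that $\F_q^n=X\oplus Y$ with $X,Y\neq0$. Let $L=\GL(X)\times\GL(Y)$ and $U=\{1+u: u\in\Hom(Y,X)\}$, where $u$ is extended by zero on $X$. Fix a non-trivial additive character $\varepsilon$ of $\F_q$. We identify $\psi\in\Hom(X,Y)$ with the character $1+u\mapsto\varepsilon(\mathrm{tr}(\psi u))$ of $U$. An element $(g,h)\in L$ sends $\psi$ to $h\psi g^{-1}$, so $L$ is transitive on the characters of each rank. We say that \emph{rank $r$ occurs} in $\chi$ if $\chi_U$ contains one, and hence all, of the characters of rank $r$. The next lemma is standard.

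\begin{lem}\label{lem:orbit}
Let $\chi\in\Irr(G)$.
\begin{itemize}
\item[(i)] If $\chi$ is non-linear, then some positive rank occurs in $\chi$.
\item[(ii)] Let $Z\leq H\leq L$. If rank $r$ occurs in $\chi$, and some $\psi$ of rank $r$ has stabilizer $Z$ in $H$, then $\chi_H$ contains the induced character $\omega^H$.
\end{itemize}
\end{lem}
\begin{proof}
The normal closure of $U$ in $G$ is $\SL_n(q)$, which gives (i). For (ii), the sum of the $H$-translates of the $\psi$-eigenspace of $U$ affords a positive multiple of $\omega^H$.
\end{proof}

Let $n\geq4$ and $\dim X,\dim Y\geq2$. We say that $\chi$ has \emph{higher rank} if some rank $r\geq2$ occurs in it. A matrix has rank at least $2$ exactly when it has an invertible $2\times2$ submatrix, and the subgroups of $U$ given by $2\times2$ blocks are all conjugate in $G$. Hence the definition does not depend on $X$ and $Y$. For the same reason, if $\chi$ has higher rank and $4\leq m\leq n$, then its restriction to $\GL_m(q)$ has a constituent of higher rank.

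The following is a special case of the comparison between the $U$-rank and the level of a character, due to Guralnick, Larsen and Tiep \cite[Section 9]{GLT}. See also the work of Gurevich and Howe \cite{GH}.

\begin{thm}\label{thm:rank}
If $n\geq5$, then every irreducible character of $\GL_n(q)$ is linear, or is a Weil character, or has higher rank.
\end{thm}

Finally, let $n=d$ and let $g\in A$ generate the field $\F$ over $\F_q$. We recall the character values at $g$ from \cite{Gr} (see also \cite[Chapter IV]{M}). Every irreducible character vanishes at all such $g$, apart from those labelled by the following data: a divisor $e$ of $d$, a character $\theta$ of $\F_{q^e}^\times$ with $e$ distinct conjugates $\theta^{q^i}$, and an integer $0\leq k<d/e$. For these,
\begin{equation}\label{eq:green}
\begin{split}
\chi(1)&=q^{ek(k+1)/2}\binom{d/e-1}{k}_{q^e}\ \prod_{1\leq i\leq d,\ e\nmid i}(q^i-1),\\
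\chi(g)&=\epsilon\sum_{i=0}^{e-1}\theta(N(g))^{q^i},\qquad \epsilon=(-1)^{d-d/e+k},
\end{split}
\end{equation}
where $N$ is the norm from $\F$ to $\F_{q^e}$. The characters with $(e,k)=(1,0)$ are linear, and those with $(e,k)=(1,1)$ are the Weil characters $\mu\tau_1$.

\section{The proofs of Theorems A and B}

\subsection{The case $n=d$}
Here $P=C$ is cyclic, and the question is one about eigenvalues of the kind studied in \cite{Z,TZ}. We derive the precise answer from \eqref{eq:green}.

\begin{prop}\label{prop:cyclic}
Let $n=d\geq2$ and let $\chi\in\Irr(G)$ be non-linear. Then every irreducible character of $P$ occurs in $\chi_P$, with the following exceptions.
\begin{itemize}
\item[(a)] In cases {\rm(i)} and {\rm(ii)} of Theorem A, only $1_P$ is missing.
\item[(b)] In case {\rm(iii)} of Theorem A, $\chi_P=\theta+\theta^2+\theta^4$ with $\theta\neq1_P$.
\item[(c)] If $n=2$, $|P|=q+1$ and $\chi(1)=q-1$, then only $\theta_P$ and $\theta_P^{-1}$ are missing, where $\theta$ is as in \eqref{eq:green}. These are non-trivial.
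\end{itemize}
\end{prop}
\begin{proof}
Every non-identity element of $P$ generates $\F$ over $\F_q$. Let $\rho$ be the regular character of $P$. If $\chi$ vanishes on $P\smallsetminus\{1\}$, then $\chi_P$ is a positive multiple of $\rho$. Otherwise \eqref{eq:green} gives
$$\chi_P=m\rho+\epsilon\,\Xi,\qquad m=(\chi(1)-\epsilon e)/|P|\in\mathbb Z,$$
where $\Xi$ is a character of degree $e$. If $e<d$ then $\Xi=e\cdot1_P$, because $p\nmid q^e-1$.

Suppose that $\epsilon=1$. All characters of $P$ occur provided that $\chi(1)>e$. This holds if $e=1$. If $e\geq2$, then $d\geq3$ and $\chi(1)\geq q^{d-1}-1$, which exceeds $d$ unless $(d,q)=(3,2)$. In that case $m=0$ and we obtain (b).

Suppose that $\epsilon=-1$. All characters of $P$ occur provided that $m>e$, and in particular if $\chi(1)\geq e|P|$.

If $e=1$ then $k$ is odd. Note that $|P|$ divides $(q^d-1)/(q-1)$. For $k\geq3$ we have $\chi(1)\geq q^{k(d-(k+1)/2)}>q^d>|P|$. For $k=1$ we have $m=(q^d-1)/((q-1)|P|)$. So a character is missing exactly in case (i) of Theorem A, and it is $1_P$.

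If $e\geq2$ and $d\geq3$, then $d$ is composite, as $\epsilon=-1$. Hence $|P|\leq(q^d-1)/(q^2-1)$. For $d\geq6$, neither $d-1$ nor one of $d-2$, $d-3$ is divisible by $e$, and so
$$\chi(1)\geq(q^{d-3}-1)(q^{d-1}-1)\geq d\,|P|.$$
For $d=4$, either $e=4$ and $\chi(1)=(q-1)(q^2-1)(q^3-1)$, or $e=2$ and $\chi(1)=q^2(q-1)(q^3-1)$. In both cases $\chi(1)\geq e(q^2+1)\geq e|P|$.

There remains $e=d=2$. Here $\chi(1)=q-1$, $m=(q+1)/|P|$ and $\Xi=\theta_P+\theta_P^{-1}$. Moreover $\theta$ is non-trivial on the subgroup of $A$ of order $q+1$. If $m\geq3$ nothing is missing, and if $m=1$ we obtain (c). If $m=2$, then a character is missing only when $\theta_P=1_P$, and it is $1_P$. This happens exactly when $\theta^{q-1}$ has order $2$, which is the condition for $\chi$ to be reducible on $\SL_2(q)$.
\end{proof}

\subsection{The generic case}\label{sec:generic}
We first show that the restriction of $\chi$ to $T$ is as rich as its central character allows.

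\begin{lem}\label{lem:torus}
Let $n=wd$ with $w\geq2$ and $(d,q,w)\neq(2,2,2)$, and let $\chi\in\Irr(G)$ be non-linear. Then $V_\eta\neq0$ for every $\eta\in\Irr(T)$ lying over $\omega$.
\end{lem}
\begin{proof}
Let $X$ be the first summand of $\F^w$ and let $Y$ be the sum of the others. By Lemma \ref{lem:orbit} it is enough to find, for each $1\leq r\leq d$, a map $\psi=(\psi_2,\dots,\psi_w)$ of rank $r$ whose stabilizer in $T$ is $Z$. An element $(a_1,\dots,a_w)\in T$ fixes $\psi$ if and only if $a_i\psi_i=\psi_ia_1$ for all $i\geq2$. If all the $\psi_i$ are non-zero and $a_1\in\F_q$, this forces $a_i=a_1$. So we need non-zero $\psi_i$ for which the equations imply $a_1\in\F_q$. For $d=1$ any choice will do.

Let $r<d$. Write $\F=\F_q(\gamma)$ and $X_j=\langle1,\gamma,\dots,\gamma^{j-1}\rangle_{\F_q}$. Take all the $\psi_i$ to have kernel $X_j$, where $j=d-r$. Then $a_1$ stabilizes $X_j$, and hence also $X_j+\gamma X_j=X_{j+1}$. The degree of $\F_q(a_1)$ over $\F_q$ thus divides both $j$ and $j+1$, so $a_1\in\F_q$.

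Let $r=d\geq3$. Take all the $\psi_i$ equal to a transvection $1+\nu$. Then $a_2-a_1=\nu a_1-a_2\nu$ is an element of $\F$ acting with rank at most $2$, so it is zero. Hence $a_1$ commutes with $\nu$. It therefore stabilizes a line, and $a_1\in\F_q$.

Let $r=d=2$. If $w\geq3$, take $\psi_2$ of rank $1$ and the other $\psi_i$ invertible. Then $a_1$ stabilizes the line $\ker\psi_2$. If $w=2$, then $q>2$, and we may take an invertible $\psi_2$ that does not normalize $A$. Since $\psi_2a_1\psi_2^{-1}\in A$, the element $a_1$ cannot generate $\F$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $n>d$ and let $\chi\in\Irr(G)$ be non-linear. Suppose that one of the following holds: $w=1$; or $q^d\neq p+1$; or $w<p$ and $(p,q)\neq(3,2)$. Then $[\chi_P,\phi]\geq\phi(1)$ for every $\phi\in\Irr(P)$ compatible with $\chi$.
\end{prop}
\begin{proof}
If $w=1$, then $d\geq2$ and $P=C$. Take $X=\F$ and $Y=\F_q^{\,n-d}$. Every non-zero $\psi$ has stabilizer $Z$ in $Z\times C$. By Lemma \ref{lem:orbit}, $\chi_P$ contains the regular character.

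Let $w\geq2$. If $n>wd$, then $Z_p=1$, and we may replace $\chi$ by a non-linear constituent of its restriction to $\GL_{wd}(q)$. So we assume that $n=wd$. Lemma \ref{lem:torus} applies, since $(d,q)=(2,2)$ would give $p=3$ and $q^d=p+1$.

We claim that some $\delta\in\Irr(D^w)$ has trivial stabilizer in $P_w$ and agrees with $\omega$ on $Z\cap D^w$. This is clear if $w<p$, as then $P_w=1$. Otherwise $D\neq1$. By Theorem \ref{thm:gluck}, some $\delta=(\delta_1,\dots,\delta_w)$ taking only two values has trivial stabilizer. Choose an orbit of $P_w$, of length $p^k$ say, and multiply the entries indexed by it by a fixed $\beta\in\Irr(D)$. This does not change the stabilizer, and it multiplies $\delta_1\cdots\delta_w$ by $\beta^{p^k}$. Since $p\nmid|D|$, we can give this product any value, and the claim follows.

Now let $\eta$ range over the characters of $C^w$ that agree with $\omega$ on $Z_p$. Each $V_{\eta\times\delta}$ is non-zero by Lemma \ref{lem:torus}. The characters ${}^g(\eta\times\delta)$ of $T$, for all such $\eta$ and all $g\in P_w$, are pairwise distinct. Hence $\chi_P$ contains $\sum_\eta\eta^P=(\omega_{Z_p})^P$, in which each compatible $\phi$ has multiplicity $\phi(1)$.
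\end{proof}

\subsection{Mersenne primes}\label{sec:mersenne}
We now assume that $q^d=p+1$. Then $P=T\rtimes P_w$ and $Z=Z_p$. For $\eta\in\Irr(T)$ let $R_\eta$ be its stabilizer in $P_w$, and extend $\eta$ to $TR_\eta$ by making it trivial on $R_\eta$. By Clifford theory, every irreducible character of $P$ has the form
$$\phi(\eta,\xi)=(\eta\xi)^P,\qquad \eta\in\Irr(T),\quad \xi\in\Irr(R_\eta).$$
Its multiplicity in $V$ equals the multiplicity of $\xi$ in $V_\eta$.

\begin{prop}\label{prop:weil}
Let $q^d=p+1$ and $n>d$. Let $\chi=\mu\tau_\beta$ be a Weil character, let $\phi\in\Irr(P)$ be compatible with $\chi$, and write $\mu_P^{-1}\phi=\phi(\eta,\xi)$. Put $I=\{i:\eta_i=1\}$. Then $[\chi_P,\phi]\neq0$ if and only if $\xi$ is trivial on the pointwise stabilizer of $I$ in $R_\eta$. In particular $[\chi_P,1_P]\neq0$ whenever $Z\leq\ker\chi$.
\end{prop}
\begin{proof}
The permutation module of $A$ on $\F$ contains the trivial character twice and every other character once. So the $\eta$-eigenspace of the permutation module on $\F_q^n$, as an $R_\eta$-module, is the sum of $q^{n-wd}$ copies of the permutation module on the subsets of $I$. By Theorem \ref{thm:gluck}, the constituents of the latter are exactly the $\xi$ in the statement.

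By compatibility, $\eta$ lies over $\beta$. Hence $\phi(\eta,\xi)$ has the same multiplicity in $\tau_\beta$ as in $\tau$, unless it is $1_P$. In that case we must subtract $2$. The result is still positive, because $P$ has at least three orbits on $\F_q^n$ when $n>d$. The last assertion follows since $\mu$ is trivial on $P_w$.
\end{proof}

For the remaining characters, a map $\psi$ of rank at least $2$ provides enough room to break the symmetry between the summands.

\begin{lem}\label{lem:colour}
Let $q^d=p+1$ and $n=wd$, and let $\chi\in\Irr(G)$ have higher rank. Let $I_1,\dots,I_m$ be disjoint subsets of $\{1,\dots,w\}$ of size at most $4$, with $|I_1|=4$. Assume that at least two points lie in no $I_j$, and at least three if $d>1$. Put $K=\prod_j\mathrm{Sym}(I_j)$. If $\eta\in\Irr(T)$ lies over $\omega$ and is fixed by $K$, then $V_\eta$ contains the regular $K$-module.
\end{lem}
\begin{proof}
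We may number the points so that $1,2$, and also $3$ if $d>1$, lie in no $I_j$. Let $X$ be the sum of the first two summands of $\F^w$ if $d=1$, and the first summand if $d>1$. Let $Y$ be the sum of the others. Then $TK\leq L$, and some rank $r\geq2$ occurs in $\chi$. By Lemma \ref{lem:orbit} it is enough to find $\psi$ of rank $r$ with stabilizer $Z$ in $TK$.

Write $\psi=(\psi_i)$ with $\psi_i\in\Hom_{\F_q}(X,\F)$, and call the orbit $A\psi_i$ the \emph{colour} of $i$. We will choose all the $\psi_i$ non-zero, with distinct colours inside each $I_j$. Suppose that $tk$ fixes $\psi$, where $t=(a_1,\dots,a_w)\in T$ and $k\in K$, and let $t_X$ be the restriction of $t$ to $X$. Then
$$a_i\psi_{k^{-1}(i)}=\psi_i\,t_X$$
for every index $i$ of a summand of $Y$. If $t_X$ is a scalar in $\F_q^\times$, then $k$ preserves colours, so $k=1$ and $t\in Z$. It remains to choose $\psi$ so that $t_X$ must be such a scalar.

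Let $d=1$, so that $r=2$. The colours are the $q+1\geq5$ points of a projective line. Let $x,y$ be the coordinate forms on $X$, and let $\gamma\in\F_q\smallsetminus\{0,1\}$. Assign the forms $x$, $y$, $x+y$, $x+\gamma y$ to the points of $I_1$. Then $\psi$ has rank $2$. Since $t_X$ permutes these four colours, multiplication by $a_2/a_1$ preserves the set $\{1,\gamma\}$. As $q$ is even, $\gamma^2\neq1$, and so $a_1=a_2$.

Let $d>1$, so that $q=2$. Choose $\psi_3$ of rank $r$, and choose all the other $\psi_i$ to vanish on $\ker\psi_3$, with $\psi_2$ of rank $1$. There are $(|\F|^r-1)/(|\F|-1)\geq5$ colours available, and $\psi$ has rank $r$. Since $k$ fixes the point $2$, the element $a_1$ stabilizes the hyperplane $\ker\psi_2$ of $\F$. Hence $a_1\in\F_q$.
\end{proof}

\begin{prop}\label{prop:seven}
Let $q^d=p+1$ with $p\geq7$, and let $w\geq p$. If $\chi\in\Irr(G)$ is neither linear nor a Weil character, then every $\phi\in\Irr(P)$ compatible with $\chi$ occurs in $\chi_P$.
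\end{prop}
\begin{proof}
By Theorem \ref{thm:rank}, $\chi$ has higher rank. If $n>wd$ then $Z=1$, and we may replace $\chi$ by a constituent of higher rank of its restriction to $\GL_{wd}(q)$. So let $n=wd$. Fix $\eta\in\Irr(T)$ lying over $\omega$. Its stabilizer in $\fS_w$ is a Young subgroup $\fS_\eta$, which acts on $V_\eta$. Let $R$ be a Sylow $p$-subgroup of $\fS_\eta$ containing $R_\eta$. It suffices to show that $V_\eta$ contains the regular $R$-module. If $R=1$ this is Lemma \ref{lem:torus}.

Otherwise $R=C_p\wr R'\leq\fS_p\wr R'\leq\fS_\eta$, where the $p$-group $R'$ faithfully permutes $m\geq1$ disjoint sets $B_1,\dots,B_m$ of size $p$. Choose a subset $I_j\subset B_j$ of size $4$ for each $j$. Since $p\geq7$, Lemma \ref{lem:colour} applies. Hence $V_\eta$ contains an irreducible $(\fS_p)^m$-module $M_{\lambda^1}\otimes\cdots\otimes M_{\lambda^m}$ in which every partition $\lambda^j$ contains $(2,2)$. Here $M_\lambda$ affords $\chi^\lambda$.

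Such a partition $\lambda$ is not a hook, so $\chi^\lambda$ vanishes on $p$-cycles by the Murnaghan--Nakayama rule. Thus $M_\lambda$ is a free $C_p$-module. It has at least two regular summands, because $\fS_p$ has no irreducible character of degree $p$ (see \cite{Ra} for $p>7$, and the character table of $\fS_7$). For each such $\lambda$, fix a decomposition of $C_p$-modules
$$M_\lambda=E_\lambda^0\oplus E_\lambda^1\oplus E_\lambda^2$$
with $E_\lambda^0$ and $E_\lambda^1$ regular.

Let $R''$ be the stabilizer of $(\lambda^1,\dots,\lambda^m)$ in $R'$. By the representation theory of wreath products \cite[Section 4.3]{JK}, $V_\eta$ contains a module induced from $\fS_p\wr R''$ to $\fS_p\wr R'$, of the form
$$\mathrm{Ind}\big(M_{\lambda^1}\otimes\cdots\otimes M_{\lambda^m}\otimes W\big).$$
Here $R''$ permutes the first $m$ factors and $W$ is a non-zero $R''$-module. By Theorem \ref{thm:gluck}, some function $f:\{1,\dots,m\}\to\{0,1\}$ has trivial stabilizer in $R'$. The subspace
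$$E=E_{\lambda^1}^{f(1)}\otimes\cdots\otimes E_{\lambda^m}^{f(m)}\otimes W$$
is a non-zero free $(C_p)^m$-module. Its translates under $R''$ are the analogous subspaces for the distinct translates of $f$, so their sum is direct. Therefore the sum of its translates under $R'$ is direct as well. This sum is a non-zero free $R$-module.
\end{proof}

One case of Theorem A is left.

\begin{prop}\label{prop:three}
Let $p=3$, $q\in\{2,4\}$ and $n>d$. If $\chi\in\Irr(G)$ is non-linear and $Z\leq\ker\chi$, then $[\chi_P,1_P]\neq0$.
\end{prop}

Its proof uses Theorem \ref{thm:GL} and a short calculation in $\GL_3(4)$, and is given in Section \ref{sec:three}.

\begin{proof}[Proof of Theorems A and B]
If $n=d$, use Proposition \ref{prop:cyclic}. Let $n>d$. If $q^d\neq p+1$, both theorems follow from Proposition \ref{prop:generic}. If $q^d=p+1$ and $p\geq7$, they follow from Proposition \ref{prop:generic} when $w<p$, and from Propositions \ref{prop:weil} and \ref{prop:seven} when $w\geq p$. The only other possibility is that $p=3$ and $q\in\{2,4\}$. This is excluded in Theorem B, and Proposition \ref{prop:three} covers it for Theorem A.
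\end{proof}

\begin{proof}[Proof of Corollary C]
View a non-trivial $\theta\in\Irr(S)$ as a character of $H=\SL_n(q)$, and let $\chi\in\Irr(G)$ lie over it. Then $\chi$ is non-linear, and $\omega$ is trivial on $Z\cap H$. So $\omega$ extends to a linear character of $G/H$, and after twisting we may assume that $Z\leq\ker\chi$.

By the Frattini argument, $G=H\,\mathbf N_G(P\cap H)$. Hence either all constituents of $\chi_H$ have non-zero $(P\cap H)$-fixed vectors or none has. If $[\chi_P,1_P]\neq0$, they all have. In the exceptional cases of Theorem A we have $P\leq H$, so none has. Finally, case (ii) of Theorem A does not arise. There $\omega(-1)=-1$, since the character labelling $\chi$ in \eqref{eq:green} has order $2$ on a cyclic group of order $2|P|$.
\end{proof}

\section{The proof of Proposition \ref{prop:three}}\label{sec:three}

In this section $p=3$ and $\F=\F_4$. We begin with the smallest case in which $P$ is not abelian.

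\begin{lem}\label{lem:GL34}
Proposition \ref{prop:three} holds for $G=\GL_3(4)$.
\end{lem}
\begin{proof}
Sort the $26$ non-identity elements of $P/Z$ by the type of their preimages in $P$. For $6$ of them the preimages are diagonal with exactly two equal entries (type $a$). For $8$ they have three distinct eigenvalues in $\F_4$ (type $b$). For $12$ they have irreducible characteristic polynomial (type $c$).

By \cite{St}, the non-linear irreducible characters of $G/Z$ have degree $20$, $45$, $63$, $64$ or $105$. Those of degree $20$ are Weil characters, and Proposition \ref{prop:weil} applies to them. For the others, the absolute values on the three types are at most as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
$\chi(1)$ & $a$ & $b$ & $c$\\
\midrule
$45$ & $0$ & $0$ & $3$\\
$63$ & $3$ & $0$ & $0$\\
$64$ & $4$ & $1$ & $1$\\
$105$ & $0$ & $3$ & $0$\\
\bottomrule
\end{tabular}
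\end{center}
In each row $\chi(1)>6a+8b+12c$. So the sum of the values of $\chi$ over $P/Z$ is non-zero.
\end{proof}

We can now deal with all $n$.

\begin{propR}
Let $p=3$, $q\in\{2,4\}$ and $n>d$. If $\chi\in\Irr(G)$ is non-linear and $Z\leq\ker\chi$, then $[\chi_P,1_P]\neq0$.
\end{propR}
\begin{proof}
The case $w=1$ is part of Proposition \ref{prop:generic}. Suppose that $q=2$ and $w=2$. Then $P\leq\GL_4(2)\cong\fA_8$. By Theorem \ref{thm:GL} and the Frattini argument, every irreducible character of $\fA_8$ contains $1_P$ on restriction, and we are done. In all other cases we may assume that $n=wd$, as in the proof of Proposition \ref{prop:generic}, and Lemma \ref{lem:torus} applies.

Let $w_1,\dots,w_s$ be the orbit lengths of $P_w$. Then
$$P\leq M=\GL_{w_1}(4)\times\cdots\times\GL_{w_s}(4)\leq G .$$
Fix a non-trivial $\zeta\in\Irr(A)$. Let $\eta\in\Irr(T)$ have entries $(\zeta,\zeta^{-1},1,\dots,1)$ on each orbit of length at least $3$, and entry $1$ at each fixed point. It is trivial on $Z$, so $V_\eta\neq0$. Choose a constituent $\theta_1\times\cdots\times\theta_s$ of $\chi_M$ lying over $\eta$. If $w_j=1$, then $\theta_j$ is trivial. If $w_j\geq3$, then $\theta_j$ is trivial on the centre of $\GL_{w_j}(4)$. It is also non-linear, because $\eta$ is not constant on that orbit.

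It therefore suffices to prove the proposition for $G=\GL_w(4)$ with $w=3^k\geq3$. By Lemma \ref{lem:GL34} we may assume that $w\geq9$. By Proposition \ref{prop:weil} and Theorem \ref{thm:rank} we may assume that $\chi$ has higher rank.

Apply Lemma \ref{lem:colour} to the trivial character of $T$, with $m=2$, $|I_1|=4$ and $|I_2|=3$. It shows that the $\fS_w$-module of $T$-fixed vectors of $V$ has a constituent $\chi^\lambda$ whose restriction to $\fS_4\times\fS_3$ contains $1\times\mathrm{sgn}$. By Pieri's rule, $\lambda$ contains $(5,1,1)$ or $(4,1,1,1)$. None of the partitions listed in Theorem \ref{thm:GL} has this property. Hence $P_w$ fixes a non-zero $T$-fixed vector of $V$, and this vector is fixed by $P$.
\end{proof}

\end{document}
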